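# The quiver and the Ext groups of the full transformation monoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the quiver of the algebra of the full transformation monoid $T_n$ in characteristic zero, for every $n$, and the number of minimal relations between any two vertices. For each $i$ we give a formula for $\dim\operatorname{Ext}^i$ between simple modules. It holds for all $n$, outside a finite set of pairs of partitions that depends only on $i$. We deduce that the algebra is Koszul exactly when $n\le4$. The main step is a computation, in a stable range, of the homology of a free Lie algebra with coefficients in tensor powers of its adjoint representation.

## 1. Introduction

Let $k$ be a field of characteristic zero, and let $T_n$ be the monoid of all self-maps of $[n]=\{1,\dots,n\}$. The simple left $kT_n$-modules $D_\lambda$ are indexed by the partitions $\lambda$ with $1\le|\lambda|\le n$. The quiver $Q_n$ has $\dim\operatorname{Ext}^1(D_\lambda,D_\mu)$ arrows $\lambda\to\mu$. A minimal presentation of the basic algebra has $\dim\operatorname{Ext}^2(D_\lambda,D_\mu)$ relations from $\lambda$ to $\mu$ [B].

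### Previous work

Stein [S1] describes the algebra of the order-preserving submonoid of $T_n$ as a contracted category algebra. An earlier form of that method gave the quiver of the monoid of partial maps [S2].

For $T_n$ itself, Putcha [Pu] found $Q_n$ for $n\le4$, and part of it for larger $n$. Ringel [R] found the relations for $n=4$. Steinberg [Sb] proved that $Q_n$ is acyclic and that the global dimension is $n-1$. Powell [P1], following Wiltshire-Gordon [W], described the indecomposable projective functors on finite sets and their composition factors. Li [L] gave a triangular decomposition of that functor category. To my knowledge, neither $Q_n$ nor the numbers of relations have been determined for general $n$.

### Results

A *row* is a partition $(r)$, a *column* is a partition $(1^r)$, and $\mu'$ is the conjugate of $\mu$.

**Theorem A.** *The arrows of $Q_n$ are those in the following list whose endpoints have size at most $n$.*

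1. *Suppose $\mu$ is not a column and $|\lambda|=|\mu|+1$. Let $N$ count the partitions $\kappa$, obtained by removing a box from $\mu$, such that $\lambda$ is obtained from $\kappa$ by adding two boxes in different columns. There are $N-1$ arrows $\lambda\to\mu$ if $\mu\subset\lambda$, and $N$ otherwise.*
2. *There is one arrow $(r+2)\to(r)$ for each $r\ge2$.*
3. *There is one arrow $(3,1^{r-2})\to(1^r)$ for each $r\ge2$.*
4. *There is one arrow $(1^r)\to(1^{r+1})$ for each $r\ge1$.*

We will see that $\dim\operatorname{Ext}^i(D_\lambda,D_\mu)$ is independent of $n\ge\max(|\lambda|,|\mu|)$. We record these numbers using Schur functions:
$$E_i(\mu)=\sum_\lambda\dim\operatorname{Ext}^i(D_\lambda,D_\mu)\,s_\lambda .$$
In subscripts we write $22$ for $(2,2)$, and so on.

**Theorem B.** *If $\mu\vdash r$ is not a column, then*
$$E_2(\mu)=(s_4+s_{22})s_{\mu/11}+s_{31}s_{\mu/2}-s_3s_{\mu/1}+
\begin{cases}s_{(r+2)}+s_{(r+1,2)}&\mu=(r),\\ s_{(r+3)}&\mu=(r-1,1),\ r\ge4,\\ s_6+s_{33}&\mu=(2,1),\\0&\text{otherwise.}\end{cases}$$
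*For columns, $E_2((1))=0$ and $E_2((1,1))=s_{22}$. For $r\ge3$,*
$$E_2((1^r))=(1+s_{22})s_{(1^{r-2})}+s_{(5,1^{r-3})}.$$

Let $L=\bigoplus_{j\geq1}L_j$ be the free Lie algebra on a vector space $V$ of sufficiently large dimension. Its character $\ell=s_1+s_{11}+s_{21}+\cdots$ is given by Brandt's formula. Write $f[\ell]$ for plethysm, $\omega$ for the involution $s_\lambda\mapsto s_{\lambda'}$, and $\{f\}_m$ for the degree $m$ part of $f$. Put
$$\chi_\mu=\omega\big((1-s_1)\,s_{\mu'}[\ell]\big),\qquad
\eta_\mu=\begin{cases}\sum_{j\ge1}\chi_{(p+2q+2j)}&\mu=(p,1^q),\\0&\mu\text{ not a hook.}\end{cases}$$

**Theorem C.** *Let $i\ge1$ and $\mu\vdash r$.*

(a) *If $\mu=(1^r)$, then $E_i(\mu)=s_{(1^{r-i})}+\{\sum_{j\ge r}\chi_{(1^j)}\}_{r+i}$. The first term is omitted when $i\ge r$.*

(b) *Suppose $\mu$ is not a column. If $r\ge2i+3$, or $\mu$ is a row, or $\mu$ has more than $i$ rows, then*
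$$E_i(\mu)=\{\chi_\mu+\eta_\mu\}_{r+i}+\{\eta_\mu\}_{r+i+1}.$$

**Corollary.** *The basic algebra of $kT_n$ is Koszul for $n\le4$. It is not quadratic for $n\ge5$.*

These results follow from a theorem about $L$. Set
$$\theta_\mu=\omega\operatorname{ch}H_1(L;\mathbf S_{\mu'}L),$$
where $\mathbf S_\nu$ is a Schur functor.

**Theorem D.** *Suppose $\mu\vdash r$ is not a column, and let $e\ge0$. Then $\{\theta_\mu\}_{r+e+1}=\{\eta_\mu\}_{r+e+1}$ in each of these cases:*

- (i) *$\mu$ is a row;*
- (ii) *$\mu$ has more than $e$ rows;*
- (iii) *$r\ge2e+3$;*
- (iv) *$e\le2$ and $(\mu,e)\ne((2,1),2)$.*

*In the excluded case of* (iv), *$\{\theta_{21}\}_6=s_6+s_{33}$.*

Computing $\theta_\mu$ amounts to finding the composition factors of the bead representations of Turchin and Willwacher [TW]; see [GH, P2]. Gadish and Hainaut [GH] treated symmetric and exterior powers, which includes (i), and all degrees up to $10$ by computer. Powell [P2] proved the case $e\le1$, which confirmed a conjecture of theirs. The remaining cases of Theorem D are new. Theorem A could also be deduced from Section 2 and Powell's theorem, whereas Theorems B and C(b) need the new cases. We prove all of Theorem D directly.

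Two limits should be stated. Theorem B gives the number and endpoints of the relations, but not their coefficients. For each $i\ge3$, Theorem C leaves finitely many pairs $(\lambda,\mu)$ undetermined.

## 2. Reduction to the free Lie algebra

Every nonempty set of size at most $n$ is a retract of $[n]$. So $kT_n$-modules are equivalent to functors from these sets to vector spaces.

Let $P(X)=k[X]$, and let $\bar P$ be the kernel of the augmentation $P\to k$. For $1\le j\le n$, the functor $P^{\otimes j}$ is projective and $\operatorname{Hom}(P^{\otimes j},M)=M([j])$.

Let $\Delta_r$ be the quotient of $P^{\otimes r}$ by the span of the tuples with a repeated entry. Put $\Delta_\mu=\Delta_r\otimes_{\mathfrak S_r}S^\mu$, where $S^\mu$ is the Specht module. We use the following known facts [P1, Theorem 6.6; see also W, Sb].

- If $\mu$ is not a column, then $D_\mu=\Delta_\mu$, and its projective cover is $\mathbf S_\mu\bar P$.
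- The module $\Delta_{(1^r)}=\Lambda^rP$ is the projective cover of $D_{(1^r)}=\Lambda^{r-1}\bar P$. There is an exact sequence
$$0\to D_{(1^{r+1})}\to\Delta_{(1^r)}\to D_{(1^r)}\to0,\tag{1}$$
whose first term is zero when $r=n$.

Thus $\operatorname{Ext}^i(D_{(1^r)},D_\mu)$ is $k$ if $\mu=(1^{r+i})$, and is zero otherwise.

From now on, *degree* means polynomial degree in $V$. Fix a basis $v_1,v_2,\dots$ of $V$, and write $M\langle m\rangle$ for the part of $M$ that is multilinear in $v_1,\dots,v_m$. Recall that $H_*(L;M)$ is the homology of the two-term complex $V\otimes M\to M$.

The next proposition is a form of Koszul duality. It uses the Chevalley–Eilenberg model familiar from configuration spaces [Pe, GH]; see also [P3].

**Proposition 1.** *Let $\lambda\vdash m$ with $1\le m\le n$, and let $\mu\vdash r\ge0$. Then $\dim\operatorname{Ext}^i(\Delta_\lambda,\Delta_\mu)$ is the multiplicity of $\mathbf S_{\lambda'}V$ in $H_{m-r-i}(L;\mathbf S_{\mu'}L)$.*

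*Proof.* Let $C_j(X)=\Lambda^j(k^X\otimes L)\langle m\rangle$, with the Chevalley–Eilenberg differential. It is contravariant in $X$ and vanishes unless $1\le j\le m$.

The Lie algebra $k^X\otimes L$ is a direct sum of copies of $L$. The homology of $L$ with trivial coefficients consists of $H_0=k$ and $H_1=V$. By the Künneth formula, $C_\bullet(X)$ therefore has homology only at $j=m$.

We have $C_m(X)=k^{X^m}\otimes\mathrm{sgn}_m$. Up to signs, its differential restricts functions to the diagonals. So the dual complex resolves $\Delta_m\otimes\mathrm{sgn}_m$, with $C_j^*$ in position $m-j$.

Each $C_j^*$ is a summand of a sum of copies of $P^{\otimes j}$, so it is projective. Yoneda's lemma gives
$$\operatorname{Hom}(C_j^*,M)=\big(M([j])\otimes L^{\otimes j}\langle m\rangle\otimes\mathrm{sgn}_j\big)_{\mathfrak S_j}.\tag{2}$$
The differential is the signed sum of the operations that merge two points of $[j]$ and bracket the corresponding factors.

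For $M=\Delta_r$, an injection $[r]\to[j]$ marks $r$ factors, and merging two marked points gives zero. Hence (2) is the multilinear part of the Chevalley–Eilenberg complex $\Lambda^{j-r}L\otimes L^{\otimes r}$, twisted by $\mathrm{sgn}_r$. Now take isotypic parts for $\mathfrak S_m\times\mathfrak S_r$. ∎

The two-term complex gives $\omega\operatorname{ch}H_0(L;\mathbf S_{\mu'}L)=\chi_\mu+\theta_\mu$. Hence, for $i\ge1$ and $\mu\vdash r$ not a column,
$$E_i(\mu)=\{\chi_\mu+\theta_\mu\}_{r+i}+\{\theta_\mu\}_{r+i+1}.\tag{3}$$
A column $\lambda$ contributes to neither side, by (1) and the projectivity of $\Delta_\lambda$.

**Proof of Theorem C(a).** We claim that, for $\lambda\vdash m$, the group $\operatorname{Ext}^i(\Delta_\lambda,D_{(1^r)})$ vanishes unless $i=m-r$.

For $i>m-r$ this follows from (2), because $D_{(1^r)}([j])=0$ when $j<r$. For $i<m-r$ we use induction on $r$. The case $r=1$ is Proposition 1 with $\Delta_\varnothing=D_{(1)}$. In the exact sequence
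$$\operatorname{Ext}^{i-1}(\Delta_\lambda,D_{(1^r)})\to\operatorname{Ext}^i(\Delta_\lambda,D_{(1^{r+1})})\to\operatorname{Ext}^i(\Delta_\lambda,\Delta_{(1^r)}),$$
both ends vanish when $i<m-r-1$. This proves the claim.

By (1), the modules $\Delta_{(1^j)}$ with $j\ge r$ resolve $D_{(1^r)}$. Taking Euler characteristics shows that $\dim\operatorname{Ext}^{m-r}(\Delta_\lambda,D_{(1^r)})$ is the coefficient of $s_\lambda$ in $\sum_{j\ge r}\chi_{(1^j)}$. This coefficient is zero if $\lambda$ is a column and $m>r$, since $\Delta_\lambda$ is then projective. The simple modules indexed by columns contribute the term $s_{(1^{r-i})}$. ∎

## 3. A model for the first homology

We call the factors of $L^{\otimes r}$ *slots*. We embed $L_j$ in $V^{\otimes j}$ and call the factors $V$ *letters*. Symmetric and exterior powers are regarded as subspaces of tensor powers. Put $L^+=\bigoplus_{j\ge2}L_j$.

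A *component* of a tensor is its projection to some $L_{d_1}\otimes\cdots\otimes L_{d_r}$. Its slots with $d_j=1$ are *singletons*. A tensor of degree $r+e$ has *excess* $e$. Each of its components has at least $r-e$ singletons.

Let $b_{ij}$ delete slot $i$ and replace the entry $l_j$ by $[l_i,l_j]$. The other slots keep their labels. Define
$$\rho_i=\sum_{j\ne i}b_{ij},\qquad K_r=\bigcap_{i=1}^r\ker\rho_i\subset L^{\otimes r}.$$
Thus $\rho_i$ lets slot $i$ act on the remaining slots. Write $K_r^\nu$ for the $S^\nu$-isotypic part of $K_r$ under permutations of slots.

On $\Lambda^rL$, the $\rho_i$ agree up to sign, and $d=\rho_1$ is a nonzero multiple of the Chevalley–Eilenberg differential. So $K_r\cap\Lambda^rL=\ker d$, and $(\Lambda L,d)$ is exact in degrees at least $2$.

**Lemma 2.** *For $m\ge2$, the map $\sum_jv_j\otimes t_j\mapsto t_m$ is an $\mathfrak S_{m-1}\times\mathfrak S_r$-isomorphism*
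$$H_1(L;L^{\otimes r})\langle m\rangle\cong K_r\langle m-1\rangle .$$
*Likewise, $H_0(L;L^{\otimes r})\langle m\rangle\cong\operatorname{coker}(\rho_1,\dots,\rho_r)\langle m-1\rangle$.*

*Proof.* Let $L'$ be free on $V'=\operatorname{span}(v_1,\dots,v_{m-1})$. In the free Lie algebra on $v_1,\dots,v_m$, the part linear in $v_m$ is the free $U(L')$-module on $v_m$. The part $M$ of the $r$th tensor power that is linear in $v_m$ is therefore also free.

Consequently $V'\otimes M\to M$ is injective, with cokernel $\bigoplus_{i=1}^r(L')^{\otimes(r-1)}$. Here the $i$th summand has $v_m$ in slot $i$. Since $[v_m,l]=-l\cdot v_m$, the class of $v_m\cdot t$ in this cokernel is $(\rho_it)_i$. Both assertions follow. ∎

In particular, $\{\theta_\mu\}_{r+e+1}=0$ if $K_r^{\mu'}$ vanishes in excess $e$.

**Lemma 3.** *Let $t\in K_r$.*

(a) *Each $b_{ij}t$ lies in $K_{r-1}$.*

(b) *Let $J$ be a nonempty set of slots. Suppose every component of $t$ has total degree at least $c$ outside $J$. Then the part of $t$ with total degree $c$ outside $J$ lies in $K_{|J|}\otimes L^{\otimes(r-|J|)}$.*

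*Proof.* (a) For $h\ne i,j$, the Jacobi identity gives $\rho_hb_{ij}=b_{ij}\rho_h$. Also $\rho_j\rho_i(l_i\otimes l_j\otimes x)=l_i\cdot(l_j\cdot x)$, so $\rho_jb_{ij}=\rho_j\rho_i-\rho_i\rho_j$.

(b) For $i\in J$, take the part of the equation $\rho_it=0$ that has degree $c$ outside $J$. ∎

**Lemma 4.**

(a) *Let $j\ge2$. Suppose $u\in L_j\otimes V\otimes V$ is killed by bracketing the first slot with either of the others. Then $u\in\Lambda^{j+2}V$.*

(b) *Let $s\ge3$ and $j\ge1$. Suppose $u\in\Lambda^sV\otimes L_j$ is killed by $x\otimes a\otimes b\otimes l\mapsto x\otimes[[a,b],l]$, where $a,b\in V$. Then $u\in\Lambda^{s+j}V$.*

*In both cases $u=0$ if $j\ge3$.*

*Proof.* A family of $3$-cycles whose supports share a point and cover a set generates the alternating group of that set. A tensor fixed by the alternating group is the sum of a symmetric and an antisymmetric tensor. Symmetrization kills $L_j$ for $j\ge2$, and antisymmetrization kills $L_j$ for $j\ge3$. This last fact gives the final assertion.

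(a) The hypotheses say that $u$ is fixed by the cycles of letters $c_1=(1,\dots,j,j+1)$ and $c_2=(1,\dots,j,j+2)$. The product $c_1^{-1}c_2$ is a $3$-cycle on $\{j,j+1,j+2\}$. Its conjugates by powers of $c_1$ cover all letters and share $j+2$. So $u$ is fixed by the alternating group. Symmetrizing the first $j$ letters shows that its symmetric part is zero.

(b) Since $u$ is antisymmetric in $a,b$, the hypothesis says that $u$ is fixed by rotation of its last $j+2$ letters through two places. Conjugate the $3$-cycle $(s-2,s-1,s)$ by powers of this rotation. Together with the $3$-cycles of the first $s$ letters that move $s-2$, these generate the alternating group. Since some transposition negates $u$, it is antisymmetric. ∎

### Proof of Theorem D(i)

Let $p\ge2$ and $m\ge3$. By the Jacobi identity, the map $b_{12}:\Lambda^{p+2}L\to L\otimes\Lambda^pL$ takes values in Chevalley–Eilenberg $1$-cycles. It is $L$-equivariant, and $L$ acts trivially on homology. So it induces a natural map
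$$H_0(L;\Lambda^{p+2}L)\to H_1(L;\Lambda^pL).\tag{4}$$

A $1$-chain is reduced to $V\otimes\Lambda^pL$ by the rule $[a,b]\otimes x\equiv a\otimes bx-b\otimes ax$. Hence, under Lemma 2, the map (4) sends $v_m\wedge\beta$ to a fixed nonzero multiple of $d\beta$, for $\beta\in(\Lambda^{p+1}L)\langle m-1\rangle$.

Exactness of $d$ shows that (4) is onto in degree $m$. By Lemma 2, the multilinear part of its source is the cokernel of $d:\Lambda^{p+2}L\to\Lambda^{p+1}L$ in multilinear degree $m-1$. By exactness again, source and target have the same dimension, so (4) is an isomorphism.

Therefore $\theta_{(p)}=\chi_{(p+2)}+\theta_{(p+2)}$, and iteration gives $\theta_{(p)}=\eta_{(p)}$. ∎

## 4. A vanishing theorem

**Proposition 5.** *If $\nu\vdash r$ is not a row, then $K_r^\nu$ vanishes in every excess $e<\nu_1$.*

*Proof.* Put $p=\nu_1$. The restriction of $S^\nu$ to $\mathfrak S_{p+1}$ contains $S^{(p,1)}$. By Lemma 3(b), it suffices to treat $\nu=(p,1)$.

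The module $S^{(p,1)}$ contains a nonzero $\mathfrak S_p$-invariant vector. So it suffices to show that every $t\in K_{p+1}\cap(\operatorname{Sym}^pL\otimes L)$ of excess $e<p$ is symmetric. For such $t$, the equation $\rho_pt=0$ reduces to $b_{p,p+1}t=0$.

Write $t=\sum_qt_q$ with
$$t_q\in\operatorname{Sym}^qL^+\otimes\operatorname{Sym}^{p-q}V\otimes L,$$
and call $q$ the *level*. Let $q\le e$ be the highest level present. The level $q$ part of $b_{p,p+1}t=0$ says that $t_q$ is killed by bracketing a factor $V$ with the last slot.

The last slot of $t_q$ must be a singleton. If $p-q\ge2$, this follows from Lemma 4(a), since $t_q$ is symmetric in two factors $V$. If $p-q=1$, it follows from $q=e$. Hence $t_q\in\operatorname{Sym}^qL^+\otimes\operatorname{Sym}^{p-q+1}V$.

Thus $t_q$ is the highest-level part of a tensor in $\operatorname{Sym}^{p+1}L\subset K_{p+1}$. Subtract that tensor and use induction on $q$. ∎

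This proves Theorem D(ii). Indeed, if $\mu=(p,1^q)$ has $q+1>e$ rows, then $\eta_\mu$ begins in degree $r+q+2>r+e+1$, so both sides vanish. Cases (i) and (ii) together cover $e\le1$.

## 5. The stable range

A *double bracket* replaces three slots by the single slot $[[l_i,l_j],l_h]$.

**Proposition 6.** *If $t\in K_r$ has excess $e$ and $r\ge e+5$, then every double bracket kills $t$.*

*Proof.* Suppose a double bracket gives $u\ne0$. Then $u\in K_{r-2}$ by Lemma 3(a). Label the new slot $0$. Let $h\ge3$ be its least degree in $u$, and choose a nonzero component $u_*$ with that degree.

The other $r-3\ge e+2$ slots of $u_*$ have total excess at most $e$. Let $M$ be their largest degree, and let $\sigma\ge2$ be the number of singletons among them. If $M\ge2$, at most $e-M+2$ of them are not singletons. So $\sigma\ge M$ in all cases.

By Lemma 4(a), some singleton $j$ has $b_{j0}u_*\ne0$. By minimality of $h$, this is a component of $b_{j0}u$, and its degree $h+1$ in slot $0$ is again least. Also $b_{j0}u\in K_{r-3}$. We perform this step $\sigma-2$ times. We may therefore assume that $h>M$ and that $u_*$ has two singletons.

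Choose once more a singleton $j$ with $b_{0j}u_*\ne0$, and consider the component of $\rho_0u$ with the same slot degrees as $b_{0j}u_*$. For $i\ne j$, the term $b_{0i}u$ does not contribute, because its slot $i$ has degree greater than $h>M$. By minimality of $h$, the contribution of $b_{0j}u$ is exactly $b_{0j}u_*$. So $\rho_0u\ne0$, a contradiction. ∎

For $w\in\{1,2\}^s$, put $|w|=\sum_jw_j$ and define an $L$-module map
$$\Phi_w:\Lambda^{p+|w|}L\to\Lambda^pL\otimes L^{\otimes s}.$$
It keeps the first $p$ factors, cuts the others into consecutive blocks of sizes $w_1,\dots,w_s$, and brackets each block of size two. Let $\Phi$ be the map from the direct sum of the sources whose restrictions are the $\Phi_w$.

**Proposition 7.** *Let $p\ge e+3$ and $r=p+s\ge e+5$. In degree $r+e$, the map $\Phi$ restricts to an isomorphism*
$$\bigoplus_w\big(K_{p+|w|}\cap\Lambda^{p+|w|}L\big)\cong K_r\cap(\Lambda^pL\otimes L^{\otimes s}).$$
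*Consequently, in degree $r+e+1$, it induces an isomorphism*
$$\bigoplus_wH_1(L;\Lambda^{p+|w|}L)\cong H_1(L;\Lambda^pL\otimes L^{\otimes s}).\tag{5}$$

*Proof.* In the source and target of $\Phi$, let the *level* be the number of factors from $L^+$ in the exterior power. Suppose $\alpha$ has level $q\le p$. Then $\Phi_w\alpha$ has levels at most $q$. Its level $q$ part is a nonzero multiple of $\alpha$, under the inclusion
$$\Lambda^qL^+\otimes\Lambda^{p-q+|w|}V\ \subset\ \Lambda^qL^+\otimes\Lambda^{p-q}V\otimes L_{w_1}\otimes\cdots\otimes L_{w_s}.\tag{6}$$
Different words $w$ give different slot degrees in (6). Hence $\Phi$ is injective whenever the excess in the target is at most $p$.

For $j>p$, let $B_j$ be the double bracket $[[l_{p-1},l_p],l_j]$. It kills the image of $\Phi$, because both $[[a,b],c]$ and $[[a,b],[c,c']]$ vanish on antisymmetric tensors.

Conversely, let $t\in\Lambda^pL\otimes L^{\otimes s}$ have excess $e$ and be killed by all $B_j$. Let $t_q$ be its highest-level part, so that $p-q\ge3$. The level $q$ part of $B_jt=0$ says that $t_q$ satisfies the hypothesis of Lemma 4(b) for $\Lambda^{p-q}V$ and slot $j$. This holds for every $j>p$, separately for each choice of degrees in those slots. So $t_q$ lies in the sum of the subspaces on the left of (6). Subtraction and induction on $q$ show that $t$ is in the image of $\Phi$.

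By Proposition 6, every $t\in K_r\cap(\Lambda^pL\otimes L^{\otimes s})$ of excess $e$ can therefore be written as $\sum_w\Phi_w\alpha_w$. Equivariance gives
$$0=\rho_1t=\sum_w\Phi_w(d\alpha_w),$$
where $p-1$ replaces $p$ on the right. Since $e+1\le p-1$, injectivity gives $d\alpha_w=0$. In the other direction, $d\alpha_w=0$ implies $\Phi_w\alpha_w\in K_r$, by Lemma 3(a). This proves the first assertion.

The isomorphism of Lemma 2 commutes with $\Phi$. So the natural map (5) is bijective on multilinear parts, and hence bijective. ∎

### Proof of Theorem D(iii)

Put $\nu=\mu'$ and $p=\mu_1$. By the cases already proved, we may assume $e\ge2$ and $\nu_1\le e$. Then $r\ge2e+3\ge e+5$.

**Case 1: $p\le e+2$.** Here $\mu$ is not a hook, since $p+\nu_1-1<r$. So we must show that $K_r^\nu$ vanishes in excess $e$.

Suppose that some $t\in K_r^\nu$ of excess $e$ has a nonzero component $t_*$. Its set $J$ of singletons has size at least $r-e\ge e+3$. By Proposition 6, all double brackets within $J$ kill $t_*$. For distinct $i,j\in J$, apply Lemma 4(a) to $b_{ij}t_*$. It shows that $(1-(ij))t_*$ is antisymmetric in all the slots of $J$.

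Thus either $t_*$ is symmetric in $J$, or its antisymmetrization over $J$ is nonzero. The first alternative forces $\nu_1\ge|J|$, and the second forces $p\ge|J|$. Both are impossible.

**Case 2: $p\ge e+3$.** Put $s=r-p$. The module $S^\nu$ contains a nonzero vector that is antisymmetric in the first $p$ slots. A tensor $\Phi_w\alpha$ is symmetric in its bracketed slots and antisymmetric in all its other slots. By Pieri's rule, it generates an $\mathfrak S_r$-module with only hook constituents. Proposition 7 therefore gives the required vanishing when $\mu$ is not a hook.

Now let $\mu=(p,1^s)$ with $s\ge1$, and take $\mathfrak S_s$-invariants in (5). This group permutes the summands. Within a summand, a transposition of two blocks of size one acts by $-1$, and a transposition of two blocks of size two acts by $+1$. So only words with at most one entry $1$ contribute. Applying Pieri's rule to $\Lambda^p\otimes\operatorname{Sym}^s$, we get, in degree $r+e+1$,
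$$\theta_{(p,1^s)}+\theta_{(p+1,1^{s-1})}=\theta_{(p+2s)}+\theta_{(p+2s-1)}.$$
Induction on $s$, with $r$ fixed, gives $\theta_{(p,1^s)}=\theta_{(p+2s)}$ in this degree. By (i), this equals $\eta_{(p,1^s)}$. ∎

## 6. Excess two

To finish Theorem D, it remains to treat $e=2$ and $\nu=\mu'$ with $\nu_1=2$ and $r\ge3$. Tensors in $K_r$ have excess two throughout this section.

**Step 1.** *A $(2,1)$-isotypic tensor $t\in L^{\otimes3}$ lies in $K_3$ if and only if every $b_{ij}$ kills it.*

Let $A,B,C$ be the images of $t$ under the maps with values
$$[l_2,l_3]\otimes l_1,\qquad[l_3,l_1]\otimes l_2,\qquad[l_1,l_2]\otimes l_3 .$$
Let $\tau$ be the flip. The equations $\rho_it=0$ read $C=\tau B$, $A=\tau C$ and $B=\tau A$. They imply $A=B=C$. The cyclic sum vanishes on $S^{21}$, so $A+B+C=0$, and all three are zero. The converse is clear.

**Step 2.** *If $r\ge4$, no component of any $t\in K_r^\nu$ has a slot of degree three.*

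Let $g:K_r^\nu\to V^{\otimes(r-1)}\otimes L_3$ be the projection. By symmetry it suffices to prove $g=0$.

Choose distinct $j,h<r$. Let $\pi$ and $\varepsilon$ be the central idempotents for the standard and sign representations of the symmetric group on $\{j,h,r\}$. Lemma 3(b) and Step 1 give $g(1-(jh))\pi=0$. Since $(1-(jh))(1-\pi)=2\varepsilon$, it follows that
$$g\,(1-(jh))(1+(jr))=0.$$

Let $h$ vary. Then $g((1+(jr))t)$ is $\mathfrak S_{r-1}$-invariant. It is zero, since $g$ is $\mathfrak S_{r-1}$-equivariant and $\nu_1<r-1$. Thus $g\circ(jr)=-g$ for every $j<r$. So $g$ factors through the antisymmetrization of all $r$ slots, which kills $K_r^\nu$.

**Step 3.** *Let $r\ge3$, and suppose $t\in K_r^\nu$ has no slot of degree three. Then each component of $t$ is antisymmetric in all $r+2$ letters.*

Let $t_{pq}$ be the component whose slots $p,q$ have degree two. The component of $\rho_pt=0$ with degree four in slot $q$ gives $b_{pq}t_{pq}=0$. So $t_{pq}$ is fixed by the exchange of slots $p$ and $q$.

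Fix $j\ne p,q$. The component of $\rho_jt=0$ with degrees $3,2$ in slots $p,q$ gives
$$b_{jp}x=0,\qquad\text{where }x=t_{pq}-(jp)t_{jq}.$$
The kernel of $V\otimes L_2\to L_3$ is $\Lambda^3V$, so $x$ is antisymmetric in the letters of slots $j,p$. It is also fixed by the exchange of slots $p,q$. Hence it is antisymmetric in the five letters of slots $j,p,q$. The same holds for $x'=t_{pq}-(jq)t_{pj}$.

Since $\nu_1=2$, symmetrization over three slots kills $t$. This gives
$$t_{pq}+(jp)t_{jq}+(jq)t_{pj}=0,$$
so $3t_{pq}=x+x'$. As $j$ was arbitrary, the claim follows.

The tensors with components as in Step 3 form the space
$$U=\Lambda^{r+2}V\otimes\big(S^{(3,1^{r-3})}\oplus S^{(2,1^{r-2})}\big).$$

**Step 4: the case $r\ge4$.** By Steps 2 and 3, $K_r^\nu=0$ unless $\nu=(2,1^{r-2})$.

For $0\ne\alpha\in\Lambda^{r+2}V$, take $d\alpha\in K_{r+1}$ and bracket its last two slots. The result lies in $K_r$ by Lemma 3(a), and in $U$ by the Jacobi identity. It is nonzero, because its component with degree two in the first and last slots is a nonzero multiple of $\alpha$. Its $(3,1^{r-3})$-isotypic part vanishes by Proposition 5. Therefore
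$$K_r^{(2,1^{r-2})}=\Lambda^{r+2}V\otimes S^{(2,1^{r-2})}.$$
Only the sign representation of $\mathfrak S_{r+3}$ restricts to the sign representation of $\mathfrak S_{r+2}$. Lemma 2 now gives $\{\theta_{(r-1,1)}\}_{r+3}=s_{(r+3)}$, which agrees with $\eta_{(r-1,1)}$.

**Step 5: the case $r=3$.** Let $N$ be the subspace of $K_3^{21}$, in degree five, that is antisymmetric in slots $1,2$. It is the multiplicity space of $S^{21}$.

Put $R=\ker(\Lambda^2L\to L)$. For a $(2,1)$-isotypic tensor antisymmetric in slots $1,2$, the tensors of Step 1 satisfy $A=B=-C/2$. Hence $N$ is the degree five kernel of the wedge product $R\otimes L\to\Lambda^3L$.

We omit $V$ from the notation for Schur functors. Since $L_3=\mathbf S_{21}$ and $L_4=\mathbf S_{31}\oplus\mathbf S_{211}$, we have
$$R_2=0,\qquad R_3=\mathbf S_{111},\qquad R_4=\mathbf S_{22}\oplus\mathbf S_{211}.$$
Thus $N$ is the kernel of a map
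$$(R_3\otimes L_2)\oplus(R_4\otimes V)\longrightarrow(\Lambda^2L_2\otimes V)\oplus(L_3\otimes\Lambda^2V),$$
where $\Lambda^2L_2=\mathbf S_{211}$. By Pieri's rule, $\mathbf S_{221}$ occurs three times in the source and twice in the target. Also $\Lambda^5V$ occurs once in the source and not in the target. So $N$ contains $\mathbf S_{221}\oplus\Lambda^5V$.

For the reverse inclusion, project $N$ to $L_3\otimes V\otimes V$. Since $R_2=0$, a tensor in the kernel has no slot of degree three. By Step 3, the kernel is at most one copy of $\Lambda^5V$.

Since $b_{23}$ kills $N$, the image lies in
$$L_3\otimes\operatorname{Sym}^2V=\mathbf S_{41}\oplus\mathbf S_{32}\oplus\mathbf S_{311}\oplus\mathbf S_{221}.$$
By the description of $R_4$, it also lies in the subspace $(\mathbf S_{22}\oplus\mathbf S_{211})\otimes V$ of $(L_3\otimes V)\otimes V$. This excludes $\mathbf S_{41}$.

For $\lambda=(3,2)$ or $(3,1,1)$, the shape $\lambda/(2,1)$ consists of two nonadjacent boxes. The multiplicity space of $\mathbf S_\lambda$ in $L_3\otimes V\otimes V$ has Young's seminormal basis, indexed by the two orders of adding these boxes. The second containment selects the line spanned by one basis vector. By Young's seminormal formula, this vector is not fixed by the flip of the last two factors. So these two constituents are excluded as well.

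Hence $N=\mathbf S_{221}\oplus\Lambda^5V$. By the branching rule, the only $\mathfrak S_6$-module restricting to $S^{221}\oplus S^{(1^5)}$ is $S^{222}\oplus S^{(1^6)}$. Lemma 2 gives $\{\theta_{21}\}_6=s_{33}+s_6$. This completes the proof of Theorem D. ∎

For $e\le2$ and $r+e+1=7$, these values agree with the computer calculation in [GH, Table 1].

## 7. Consequences for the monoid

**Proof of Theorem C(b).** Apply Theorem D to (3), with $e=i-1$ and $e=i$. ∎

**Proof of Theorems A and B.** Use the expansion $s_\nu[\ell]=\sum_\kappa s_{\nu/\kappa}\,s_\kappa[\ell-s_1]$, together with $s_2[s_{11}]=s_{22}+s_{1111}$ and $s_{11}[s_{11}]=s_{211}$. For $\mu\vdash r$ this gives
$$\begin{aligned}
\{\chi_\mu\}_r&=s_\mu,\\
\{\chi_\mu\}_{r+1}&=s_2s_{\mu/1}-s_1s_\mu,\\
\{\chi_\mu\}_{r+2}&=(s_4+s_{22})s_{\mu/11}+s_{31}s_{\mu/2}-s_3s_{\mu/1}.
\end{aligned}$$

Suppose $\mu$ is not a column. Up to degree $r+3$, the series $\eta_\mu$ equals $s_{(r+2)}+s_{(r+1,2)}$ for $\mu=(r)$, equals $s_{(r+3)}$ for $\mu=(r-1,1)$, and is zero otherwise. Equation (3) and Theorem D give the stated formula for $E_2(\mu)$. They also give
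$$E_1(\mu)=s_2s_{\mu/1}-s_1s_\mu+\delta_{\mu,(r)}s_{(r+2)}.$$
By Pieri's rule, this is parts 1 and 2 of Theorem A.

For columns, apply Theorem C(a). Pieri's rule gives
$$\{\chi_{(1^r)}+\chi_{(1^{r+1})}\}_{r+1}=s_{(3,1^{r-2})}\qquad(r\ge2),$$
and this expression is zero for $r=1$. This proves parts 3 and 4 of Theorem A. Similarly,
$$\Big\{\sum_{j\ge r}\chi_{(1^j)}\Big\}_{r+2}=(s_4+s_{22})s_{(1^r)/11}-s_3s_{(1^{r-1})}+s_{(3,1^{r-1})}.$$
This is $0$ for $r=1$, is $s_{22}$ for $r=2$, and is $s_{22}s_{(1^{r-2})}+s_{(5,1^{r-3})}$ for $r\ge3$. ∎

**Proof of the Corollary.** The quiver $Q_4$ consists of the isolated vertex $(2,1,1)$ and the tree with arrows
$$(1)\to(1^2)\to(1^3)\to(1^4),\qquad(2,2)\to(3)\to(1^2),$$
$$(1^3)\leftarrow(3,1)\to(2,1)\leftarrow(4)\to(2).$$
By Theorem B, its relations are the three paths of length two that start at $(1)$, $(1^2)$ and $(2,2)$. This agrees with Ringel's result that $kT_4$ is a string algebra [R]. For smaller $n$, delete the vertices of size greater than $n$. Quadratic monomial algebras are Koszul.

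Now let $n\ge5$, and write $P_\lambda$ for the projective cover of $D_\lambda$. By Theorem B there is a minimal relation from $(5)$ to $(1^3)$. The only path of length two between these vertices is $(5)\to(3,1)\to(1^3)$. Each of its arrows is the only path between its own endpoints. If the algebra were quadratic, every composite
$$P_{111}\to P_{31}\to P_5$$
would therefore vanish.

Define $\delta:P\to\operatorname{Sym}^2P$ on basis elements by $x\mapsto x^2$. Consider the natural map
$$\varphi:\Lambda^2\bar P\otimes\operatorname{Sym}^2\bar P\to\operatorname{Sym}^5P,\qquad(a\wedge b)\otimes f\mapsto(\delta(a)b-a\delta(b))f.$$
For $a=x-z$ and $b=y-z$, its value is $(x-y)(x-z)(y-z)f$. So $\varphi$ takes values in $\operatorname{Sym}^5\bar P=P_5$, and it is injective on $[3]$.

Its source is $P_{31}\oplus P_{211}$. On $[3]$ the second summand vanishes, and the first contains the sign representation. Since $\operatorname{Hom}(P_{111},M)$ is the sign part of $M([3])$, we obtain a nonzero composite $P_{111}\to P_{31}\to P_5$. Hence the algebra is not quadratic. ∎
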